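\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsfonts,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\id}{\mathrm{id}}
\begin{document}

\title{Optimal convergence rate of the effective dimension in Hamiltonian scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fractal dimension measured at resolution $\varepsilon$ in Hamiltonian scattering with mixed phase space is observed to approach its integer limit very slowly. We determine the optimal rate for smooth area-preserving maps. With $s=\ln(1/\varepsilon)$, we prove that the scale-averaged effective dimension of an incoming beam always falls short of the integer value by at least $(\ln s)/s$ for large $s$. In every Newhouse domain, this bound is attained to leading order at all small scales by a dense set of maps, and on infinitely many long ranges of scales by generic maps. For the dense set, regions that contain the saddle point obey a different law, so the rate of convergence itself depends on the region of the phase space.
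\end{abstract}

\maketitle

\section{Introduction}

In chaotic scattering, the initial conditions that never escape form a fractal set whose dimension controls the predictability of the outcome. Lau, Finn, and Ott \cite{lau} argued that this dimension is an integer when Kolmogorov-Arnold-Moser (KAM) islands are present. Motter, de Moura, Grebogi, and Kantz \cite{motter} then pointed out that the limit says little about accessible resolutions, and they studied an {\it effective} dimension instead. In a chain of one-dimensional maps and in simulations of the H\'enon map, they found that it varies slowly with the scale and strongly with the region sampled. The concept is now widely used in chaotic advection \cite{aref}, and logarithmic convergence is known in Cantor-set models \cite{lau,tel}. For actual area-preserving maps, the strongest theorems give full Hausdorff dimension for generic parameters near homoclinic tangencies \cite{gorodetski,gk}. They concern the limit alone, and we know of no proof of a rate.

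Here we find the optimal rate. Let $f$ be the fraction of initial conditions within $\varepsilon=e^{-s}$ of the never-escaping set. We prove that: (1) $\int f\,ds<\infty$ for incoming beams in {\it every} area-preserving map, so that slow convergence follows from area preservation alone; (2) this constraint is sharp in every Newhouse domain, where $f=s^{-1+o(1)}$ for a dense set of maps and no prescribed integrable function bounds $f$ for generic maps; and (3) for the dense set, the exponent $-1$ changes to $0$ in regions containing the saddle point.

Result (1) adapts the argument of Kac and Meiss for mean exit times \cite{kac}. The main work lies in (2). We open a small leak in Katok's nonuniformly hyperbolic map \cite{katok} and insert a chain of such cells near a homoclinic tangency. Berger and Turaev \cite{bt} first inserted a closed stochastic island in this way, building on Refs.~\cite{turaev,gts}. Our problem also requires a connection to the incoming beam and polynomial control of the size of the cell.

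Section~\ref{s2} derives the general constraint and Sec.~\ref{s3} analyzes the leaky cell. The laws for the effective dimension are obtained in Sec.~\ref{s4} from a proposition that is proved in Sec.~\ref{s5} and the Appendix. All results are analytical.

\section{Area Constraint}
\label{s2}

Let $F$ be a $C^\infty$ diffeomorphism of the plane that preserves area and orientation. The scattering region $B$ is a closed rectangle, and we assume that every point of $\partial B$ has its image or its preimage outside $B$. This open condition holds for the H\'enon map $(x,y)\mapsto(a-y-x^2,x)$ if $B$ is a large square. A particle escapes when it first leaves $B$. The never-escaping set and the trapped set are
\[
S=\bigcap_{t\ge0}F^{-t}B,\qquad \Omega=\bigcap_{t\in\mathbb Z}F^{t}B .
\]

Initial conditions are taken from a closed segment ($d=1$) or rectangle ($d=2$) $L$ in the interior of $B$. Let $f(L;s)$ be the fraction of $L$ that lies within $e^{-s}$ of $S\cap L$. Up to bounded factors, this is the box-counting fraction used in Ref.~\cite{motter} to define $D_{eff}=d+\partial_s\ln f$. We work with
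\begin{equation}
\bar D(L;s)=d+\frac{\ln f(L;s)}{s},
\end{equation}
which is the mean of $D_{eff}$ over the scales down to $e^{-s}$, up to $O(1/s)$. A similar mean appears in Ref.~\cite{slim}. We call $L$ a {\it beam} if it is disjoint from $\Omega$. Length or area is denoted by $|\cdot|$, and $c,C$ are positive constants that may change from line to line.

\begin{theorem}
\label{t1}
For every rectangular beam and almost every segment beam,
\begin{equation}
\int_0^\infty f(L;s)\,ds<\infty .
\label{dini}
\end{equation}
Hence $sf\to0$, and $d-\bar D\ge(\ln s)/s$ for all large $s$.
\end{theorem}

{\it Proof.} Let $L$ be a rectangle and $K>1$ a Lipschitz constant of $F$ on $B$. Every point of $S\cap L$ has a backward iterate outside $B$. By compactness, there is $N$ such that all points near $S\cap L$ leave $B$ within $N$ backward steps. Also, $F(S)$ is a compact subset of the interior of $B$, because its points have both image and preimage in $B$.

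Fix a large $s_0$, and let $L_t$ consist of the points of $L$ within $e^{-s_0}K^{-t}$ of $S\cap L$. Their first $t$ iterates stay within $e^{-s_0}$ of $F(S)$ and hence in $B$. A point of $F^tL_t$ therefore first leaves $B$ backward at a time between $t+1$ and $t+N$. Thus no point belongs to more than $N$ of the sets $F^tL_t$, and $\sum_t|L_t|\le N|B|$. Since $f$ is nonincreasing,
\[
\int_{s_0}^\infty f\,ds\le \ln K\sum_{t\ge0}\frac{|L_t|}{|L|}\le\frac{N|B|\ln K}{|L|}.
\]
The claim for segments follows by slicing rectangles and applying Fubini's theorem. A monotone integrable function is $o(1/s)$. \hfill$\square$

In particular, a Cantor-set model with $f\sim s^{-\gamma}$ can describe a Hamiltonian beam only if $\gamma>1$.

\section{Cell Model}
\label{s3}

To approach the limit set by Eq.~(\ref{dini}), a flux of order $1/s$ must remain for a time of order $s$ and be stretched exponentially throughout that time. We now build a cell that does this and converges smoothly to a closed cell as $s\to\infty$.

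\subsection{Closed cell}

We follow Katok \cite{katok}. Fix an even integer $m\ge4$. The torus map $A=\left(\begin{smallmatrix}5&8\\8&13\end{smallmatrix}\right)$ fixes the four half-period points. Let $e^{\pm\chi}$ be its eigenvalues and $\xi=(\xi_1,\xi_2)$ orthonormal eigencoordinates. Near each of the four points, replace $A$ by the time-one map of
\begin{equation}
\dot\xi=\chi\,\sigma(|\xi|^2)\,(\xi_1,-\xi_2).
\label{slow}
\end{equation}
Here $\sigma(u)$ is nondecreasing, smooth and positive for $u>0$, proportional to $u^{1-1/m}$ near $0$, and equal to $1$ outside a very small neighborhood of $0$. The modified map preserves $d\xi_1d\xi_2/\sigma$. This form equals $d\rho\,d\theta$ in the coordinates $\rho=\frac12\int_0^{|\xi|^2}du/\sigma(u)$ and $\theta=\arg\xi$. For small $\rho$, and a suitable constant in $\sigma$, the flow has the Hamiltonian
\[
H=\chi\xi_1\xi_2=\rho^m\sin2\theta,\qquad \dot\rho=\partial_\theta H .
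\]

Remove the four points and identify $\xi$ with $-\xi$. This gives a sphere $I$ with four holes, bounded by circles $\rho=0$. Cap three of them with discs $-1\le\rho\le0$. To the fourth, the {\it outer circle}, attach the half-cylinder $\rho\le0$. Continue $H$ by the same formula to $\rho\ge-1/2$, and cut it off before $\rho=-1$. By Moser's theorem \cite{moser}, the result is a compactly supported, area-preserving $C^\infty$ diffeomorphism $G$ of the standard plane, with invariant set $I$.

For a tangent vector $v$, put $Q=v_1^2-v_2^2$. Equation~(\ref{slow}) gives
\begin{equation}
\dot Q=2\chi\left[\sigma|v|^2+2\sigma'\,(\xi\cdot v)^2\right]\ge2\chi\sigma|Q|,
\label{cone}
\end{equation}
and the same holds with $\sigma=1$ where $A$ is unmodified. Time averages of $\sigma$ are positive almost everywhere, so $G$ has nonzero Lyapunov exponents almost everywhere in $I$.

We use the following standard consequences of Pesin theory \cite{pesin}. There are a compact set $\Lambda$ of positive area, a small curvilinear rectangle $R$ with $\Lambda\subset R\subset I$, two transverse cone fields on $R$, and $\kappa>0$ with the properties below. A $C^1$ curve is called horizontal or vertical if it crosses $R$ tangent to the respective cones.

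(P1) The local stable curves $W(z)$, $z\in\Lambda$, are vertical. For $Z\subset\Lambda$, the curves $W(z)$, $z\in Z$, cut every horizontal curve in a set of length at least $c|Z|$.

(P2) If $z,G^tz\in\Lambda$ and $t$ is large, every horizontal curve contains an arc $\gamma_z$ that meets $W(z)$, has length at most $Ce^{-\kappa t}$, and has horizontal image $G^t\gamma_z$. For $0\le j\le t$, the arc $G^j\gamma_z$ lies within $Ce^{-\kappa\min(j,t-j)}$ of $G^jz$.

(P3) Some saddle $P_*\in I$ has a vertical local stable curve. If $z$ returns infinitely often to $\Lambda$, an arc that crosses its stable manifold transversally has an iterate containing a horizontal curve. The same iterate works for all $C^1$-close arcs.

Let $\Gamma\subset I$ be the separatrix that leaves the outer circle along $\theta=0$. We claim that it crosses transversally the stable manifold of any $z$ as in (P3). We have $Q>0$ along $\Gamma$. We have $Q<0$ along $W(z)$, because $Q$ increases while these tangent vectors shrink to zero. Any intersection is therefore transversal.

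To find one, note that $\int\sigma\,dt$ diverges in both time directions on every orbit in $I$. Indeed, $|d\ln|\xi|/dt|\le\chi\sigma$, so a finite integral would keep $\sigma$ away from zero. By Eq.~(\ref{cone}), $\int|Q|^{1/2}$ grows without bound along forward images of an arc of $\Gamma$ and along backward images of $W(z)$. On the covering plane of the torus, these are arbitrarily long graphs of slope less than one, over $\xi_1$ and over $\xi_2$, respectively. The lifted map differs from $A$ by a bounded amount, so the former graphs lie within a bounded distance of graphs of slope at most $e^{-2\chi}$. Two such long graphs intersect once an integer translation has brought their midpoints within a bounded distance. This proves the claim.

\subsection{Leaky cell}

Near the outer circle, replace $H$ by
\[
H_\delta=h_\delta(\rho)\sin2\theta,\qquad h_\delta=\rho^m+\delta^m\beta(\rho/\delta),
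\]
where $\beta\ge0$ is smooth, supported in $(-\frac12,\frac12)$, and $\beta(0)>0$. For small $\delta$, the resulting map $G_\delta$ equals $G$ outside the layer $|\rho|\le\delta$, and
\begin{equation}
\|G_\delta\circ G^{-1}-\id\|_{C^r}=O(\delta^{m-r-1}).
\label{small}
\end{equation}

Let $\Sigma$ be a short arc of the circle $\rho=-1/4$, outside the outer circle and centered at $\theta=0$. Near it we use the energy $E$ and the flow time $\tau$ measured from $\Sigma$. An {\it inlet} is a $C^1$ graph $\tau=\tau_0(E)$ over a fixed small interval $|E|\le E_0$, with $|\tau_0|\le1/4$ and $|\tau_0'|\le1$. Let $\mathcal D$ be the closed disc that contains $I$ and is bounded by the circle $\rho=\mathrm{const}$ through the point $(\tau,E)=(1/2,0)$. It is disjoint from $\Sigma$.

\begin{lemma}
\label{l1}
There is $c>0$ such that, for all small $\delta$, every inlet contains a finite set of points with the following properties. At each of them the inlet crosses transversally the stable manifold of the saddle $P_*$ of $G_\delta$. Their $\exp(-c\delta^{-m})$-neighborhood in the inlet has length at least $c\delta^m$. From the first iterate on, their orbits stay in the interior of $\mathcal D$.
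\end{lemma}

{\it Proof.} We first treat a horizontal curve. Put $c_0=|\Lambda|^2/(2|I|)$. By the mean ergodic theorem, for small $\delta$ there is an integer $t\in[c_1\delta^{-m},2c_1\delta^{-m}]$ with $|\Lambda\cap G^{-t}\Lambda|\ge c_0$, where $c_1$ is a constant to be chosen.

Consider the layer $O=\{0<\rho\le2\delta\}$ at the outer circle. An orbit of $G$ enters it through $O\setminus G(O)$, whose area is at most $C\delta^m$ because $|\dot\rho|\le2\rho^m$. The points of $\Lambda$ that enter $O$ within $t$ steps therefore have area at most $2Cc_1$. For small $c_1$, this leaves a set $Z\subset\Lambda\cap G^{-t}\Lambda$ with $|Z|\ge c_0/2$ whose first $t$ iterates avoid $O$.

For $z\in Z$, the first $t$ iterates of $\gamma_z$ avoid the layer $\rho\le\delta$. This follows from (P2) when $\min(j,t-j)\ge C\ln(1/\delta)$. For the other $j$, it holds because travel between $R$ and that layer takes at least $c\delta^{1-m}$ steps. Hence $G_\delta^t=G^t$ on $\gamma_z$, and the image crosses the local stable curve of $P_*$. The forward orbit of that curve avoids the layer for small $\delta$. By (P1) and (P2), every horizontal curve thus has a subset of length at least $c$ lying within $Ce^{-\kappa t}$ of its transversal intersections with $W^s(P_*)$.

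We now connect the inlet to horizontal curves. By (P3) and the claim above, there is a fundamental arc $\Gamma_0$ of $\Gamma$, close to the outer circle, such that a fixed iterate of every $C^1$-close arc contains a horizontal curve. Let $\rho_0>0$ be the level at which $\Gamma_0$ starts.

We have $h_\delta\asymp\max(|\rho|,\delta)^m$, and so $E_\delta=\min h_\delta\asymp\delta^m$. For $E\in[E_\delta/4,E_\delta/2]$, orbits from the inlet obey $\dot\rho=2(h_\delta^2-E^2)^{1/2}>0$ and cross the outer circle. Their transit time $T(E)$ from $\Sigma$ to $\rho_0$ satisfies
\begin{equation}
T'(E)=\int_{-1/4}^{\rho_0}\frac{E\,d\rho}{2(h_\delta^2-E^2)^{3/2}}\asymp\delta^{1-2m}.
\end{equation}
After $j$ steps, the time coordinate measured from $\rho_0$ is $j+\tau_0(E)-T(E)$. This part of the inlet therefore contains $\asymp\delta^{1-m}$ nonoverlapping arcs, each of which is mapped, with derivative $\asymp\delta^{1-2m}$, onto a curve $O(\delta^m)$-close to $\Gamma_0$ in $C^1$. Each arc yields a horizontal curve.

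Pulling back the subsets found above gives total length at least $c\,\delta^{1-m}\delta^{2m-1}=c\delta^m$, and distances only shrink. Finitely many intersection points suffice if the radius is doubled. Their orbits have increasing $\rho$ until they reach $\rho_0$, and they remain in $I$ afterwards. \hfill$\square$

\section{Effective Dimension}
\label{s4}

We give the maps of Sec.~\ref{s2} the topology of $C^\infty$ convergence on compact sets. A {\it Newhouse domain} is an open set $\mathcal N$ of maps with a continuously varying saddle $P$, such that maps with an orbit of homoclinic tangency to $P$ inside $B$ are dense in $\mathcal N$. This is the standard rigorous setting for mixed phase space. Such domains occur near every homoclinic tangency, their generic members have infinitely many elliptic islands, and the H\'enon family passes through them \cite{duarte,gorodetski}. {\it Generic} refers to a countable intersection of open dense sets.

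A segment {\it probes} $P$ if it crosses $W^s(P)$ transversally at an interior point that belongs to $S$. A rectangle probes $P$ if its interior contains such a segment.

\begin{theorem}
\label{t2}
Let $\mathcal N$ be a Newhouse domain.

(a) For a dense set of maps in $\mathcal N$, every $L$ that probes $P$ satisfies
\begin{equation}
f(L;s)\ge s^{-1}\exp[-2(\ln\ln s)^2]
\label{lower}
\end{equation}
for all large $s$.

(b) Let $g(s)>0$ satisfy $\liminf_{s\to\infty}sg(s)=0$, as every integrable $g$ does. For generic maps in $\mathcal N$, every $L$ that probes $P$ satisfies
\[
\limsup_{s\to\infty}f(L;s)/g(s)=\infty,
\]
and Eq.~(\ref{lower}) holds throughout intervals $[s_j,e^{s_j}]$ with $s_j\to\infty$.
\end{theorem}

Theorems \ref{t1} and \ref{t2} together give our main result,
\begin{equation}
\frac{\ln s}{s}\le d-\bar D(L;s)\le\frac{\ln s+2(\ln\ln s)^2}{s}.
\label{main}
\end{equation}
It applies to every rectangular beam and almost every segment beam that probes $P$. It holds for all large $s$ in case (a), and on the stated intervals in case (b). Part (b) also shows that Eq.~(\ref{dini}) cannot be replaced by any fixed integrable upper bound.

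In a rectangle that meets $\Omega$, the islands themselves may contribute to $f$. We exclude them by counting only escaping points, $f_*(L;s)=f(L;s)-|S\cap L|/|L|$. This quantity always tends to zero, and it equals $f$ for rectangular beams.

\begin{theorem}
\label{t3}
Suppose that some beam probes $P$.

(a) For the maps of Theorem~\ref{t2}(a), every rectangle $L$ with $P$ in its interior satisfies $f_*(L;s)\ge\exp[-2(\ln\ln s)^2]$ for all large $s$.

(b) Given any positive function $g_*(s)\to0$, generic maps in $\mathcal N$ with such a beam satisfy $\limsup_{s\to\infty}f_*(B;s)/g_*(s)=\infty$.
\end{theorem}

In case (a), the dimension deficit computed from $f_*$ is $O((\ln\ln s)^2/s)$ around $P$, against $(\ln s)/s$ for a beam. Two regions crossed by the same stable manifold thus have deficits whose ratio diverges. This is an asymptotic form of the dependence on the region reported in Ref.~\cite{motter}.

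\subsection{Inserting one cell}

Gonchenko, Turaev, and Shilnikov \cite{gts} proved that an arbitrarily small area-preserving perturbation turns a homoclinic tangency into one of any prescribed order. The new orbit is homoclinic to the same saddle and lies near the saddle and the original orbit. A tangency of order greater than $r$ can be flattened by a $C^r$-small shear. Hence maps with a {\it band}, an arc common to $W^s(P)$ and $W^u(P)$ whose orbit lies in $B$, are dense in $\mathcal N$.

Fix such a map $F$, and let $q$ be the period of $P$. In suitable smooth symplectic coordinates near $P$ \cite{sternberg}, $F_0=F^q$ has the form
\begin{equation}
F_0(x,y)=\left(x\,b(xy),\;y/b(xy)\right),
\label{nf}
\end{equation}
with $b(0)=\lambda$ and $|\lambda|<1$. An iterate $F_1$ of $F$ maps an interval $\{0\}\times J^-$ onto an interval $J\times\{0\}$, with $F_1(0,y)=(\phi(y),0)$.

We take the chart and $V=J\times[-y_1,y_1]$ small. Then $F_0(V)$ lies in a strip $|x|\le x_1$ disjoint from $V$. Also, the orbit segments that make up $F_0$ and $F_1$ stay inside $B$ and miss $V$ at intermediate times. Let $J'$ be the middle third of $J$. Let $\mathcal C$ be the family of $C^1$ graphs over $|y|\le y_1$ with $|x|\le x_1$ and slope at most one.

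\begin{proposition}
\label{p1}
For each $r\ge2$ there is $C_r$ with the following property. Let $n\ge C_r$, $n\equiv1\pmod4$, $x^+\in J'$, and $s\ge n^{C_r}$. There is an area-preserving $C^\infty$ diffeomorphism $\Theta$, supported in the window $V\cap\{|x-x^+|<n^{-3}\}$, with $\|\Theta-\id\|_{C^r}\le1/n$. Every $\gamma\in\mathcal C$ contains finitely many marked points such that, for the map $\Theta\circ F$:

(i) at each of them $\gamma$ crosses the stable manifold of a saddle transversally;

(ii) their $e^{-s}$-neighborhood in $\gamma$ has length at least $n^{-C_r}/s$;

(iii) their forward orbits stay inside $B$, meet $V$ only in the window, and pass within $1/n$ of $P$ at least once in every $n$ steps.
\end{proposition}

By the inclination lemma, a segment $L$ that probes $P$ has an iterate containing a curve of $\mathcal C$. The number of iterations and their distortion are bounded uniformly over compact families of such segments and over small $C^1$ changes of the map. Pulling the marked points back to $L$, we see that a cell with parameters $(n,2s)$ gives, for large $s$,
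\begin{equation}
f(L;s)\ge c_L\,n^{-C_r}/s .
\label{one}
\end{equation}
By Fubini's theorem, the same holds for rectangles.

\subsection{Chain of cells}

{\it Proof of Theorem~\ref{t2}(a).} Fix $r_0\ge2$ and a large $n_0$. For $n\ge n_0$ with $n\equiv1\pmod4$, choose nondecreasing integers $r_n\ge r_0$ that tend to infinity so slowly that $C_{r_n}\le\ln n$. Since $\sum n^{-3}$ converges, we can choose disjoint windows in $J'$. In the $n$th window, insert a cell with parameters $(n,e^n)$ and smoothness $r_n$.

The perturbations have disjoint supports, and their $C^r$ norms tend to zero for every $r$. Together they therefore form a $C^\infty$ diffeomorphism within $1/n_0$ of the identity in $C^{r_0}$. By (iii), the cells do not affect each other's marked orbits. Given $s$, choose $n$ with $e^{n-4}<2s\le e^n$. Monotonicity of $f$ and Eq.~(\ref{one}) give
\begin{equation}
f(L;s)\ge c_Ln^{-\ln n}e^{-n}> s^{-1}e^{-\frac32(\ln\ln s)^2}
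\label{margin}
\end{equation}
for large $s$. Since $r_0$ and $n_0$ are arbitrary, these maps are dense. \hfill$\square$

{\it Proof of Theorem~\ref{t2}(b).} The pairs $(F,L)$ in which a segment $L$ probes $P$ form an open set. Cover it from inside by countably many products $\mathcal U_i\times\mathcal L_i$, where $\mathcal U_i$ is open, $\mathcal L_i$ is a compact ball of segments, and the interiors still cover. Let $\mathcal O_{ij}$ be the interior of the set of $F\in\mathcal U_i$ for which some $s>j$ gives $f(L;s)>jg(s)$ for all $L\in\mathcal L_i$.

To see that $\mathcal O_{ij}$ is dense in $\mathcal U_i$, start from a map with a band. Fix $r$ and $n$ large enough to make $\Theta$ as small as desired. Only then choose $s$, so that $sg(s)$ is small enough for Eq.~(\ref{one}) to exceed $jg(s)$ on $\mathcal L_i$. This inequality relies on finitely many transversal intersections for each $L$. They persist under small changes of $F$ and $L$, and $\mathcal L_i$ is compact, so the perturbed map lies in $\mathcal O_{ij}$.

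Likewise, for the maps of part (a), inequality (\ref{margin}) on a bounded interval $[s_j,e^{s_j}]$ with large $s_j>j$ relies on finitely many transversal intersections. It therefore holds on $\mathcal L_i$, for some such interval, on an open dense subset of $\mathcal U_i$. Removing from $\mathcal N$ the countably many nowhere dense exceptional sets proves the claim for segments. Rectangles follow by Fubini's theorem, with the margin in Eq.~(\ref{margin}) absorbing the constant. \hfill$\square$

{\it Proof of Theorem~\ref{t3}.} Thickening if necessary, let $L_0$ be a rectangular beam that probes $P$. Almost all of its points escape, by Theorem~\ref{t1}. A point of $L_0$ within $e^{-2s}$ of $S\cap L_0$ stays within $e^{-s}$ of $S$ for $s/\ln K$ steps. As in the proof of Theorem~\ref{t1}, the successive images of the set of such points overlap at most $N$ times. Hence
\[
f_*(B;s)\ge c\,s\,f(L_0;2s).
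\]
Part (b) follows from Theorem~\ref{t2}(b) with $g(s)=g_*(s/2)/s$.

For part (a), choose $n$ with $e^{n-4}<4s\le e^n$. Keep only the points of $L_0$ within $e^{-2s}$ of the marked points of the $n$th cell. They have area at least $c\,n^{-\ln n}/s$. By (iii), each of them visits $L$, together with its marked neighbor, at least $cs/n$ times in $s/\ln K$ steps. The same count gives $f_*(L;s)\ge c\,n^{-1-\ln n}$, which implies the claim. \hfill$\square$

\section{Hamiltonian Realization}
\label{s5}

We now prove Proposition~\ref{p1}. The idea of composing many kicked returns near a flat tangency comes from Refs.~\cite{turaev,gts,bt}. Exact realizations of prescribed dynamics are known without area preservation \cite{bgh} and in low smoothness \cite{fayad}. We obtain an exact copy of our cell by making the approximation error smaller than any prescribed power of $1/n$, while the size of the cell is a fixed power of $1/n$.

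Take an even $m\ge r+2$, and use a coordinate $\zeta=u+iw$ in the plane of the cell. After an area-preserving change of coordinates, we may assume that $\mathcal D\subset\{u<0\}$ and that $\Sigma=[u_1,u_2]\times\{0\}$ with $u_1>0$. To achieve this, translate $\mathcal D$ and then move the short arc $\Sigma$ by a Hamiltonian isotopy supported outside $\mathcal D$. The map $G$ is joined to the identity by a smooth, compactly supported, area-preserving isotopy \cite{moser}. After a dilation, this support, $\mathcal D$, and $\Sigma$ all lie in the unit disc.

For maps and functions, $O(n^{-p})$ will mean a bound $C_in^{-p}$ in every $C^i$ norm on the relevant compact set. Write $n=4\nu+1$, and let $\mathcal A$ be the rotation by $\omega=2\pi\nu/n$. Then $\mathcal A^n=\id$ and $\omega\to\pi/2$. A {\it kick} is a map $\mathcal K_\psi(u,w)=(u,w+\psi(u))$.

\begin{lemma}
\label{l2}
Let $\mathcal R_j=\mathcal A+O(n^{-2})$, $1\le j\le n^2$, be area-preserving maps of the disc $|\zeta|\le4$. For every $p$ there are functions $\psi_j=O(n^{-2})$ such that
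\[
\Phi=\mathcal K_{\psi_{n^2}}\mathcal R_{n^2}\cdots\mathcal K_{\psi_1}\mathcal R_1=G+O(n^{-p})
\]
on $|\zeta|\le5/2$. All partial products map this disc into $|\zeta|\le3+o(1)$.
\end{lemma}

The proof is in the Appendix. We apply the lemma in four steps.

{\it Return map.} Put $\ell=n^{-6}$, and choose an even $k$ with $\mu=\lambda^k\asymp\ell^{\,r+2}$, so that $k=O(\ln n)$. Write $y=\mu Y$. By Eq.~(\ref{nf}), $F_0^k(x,\mu Y)=(\mu x,Y)$ up to factors $1+O(k\mu)$. Area preservation gives $\partial_x\bar y=-1/\phi'(y)$ for $F_1$ on $x=0$. Therefore $F_1F_0^k$ takes the form
\begin{equation}
(x,Y)\mapsto\left(\phi(Y),\,-x/\phi'(Y)\right)+O(k\mu).
\label{return}
\end{equation}

The perturbation will add a function $\Psi(x)$ to $Y$ after each return. Let $y^-=\phi^{-1}(x^+)$, and start with $\Psi(x)=y^-+x^+/\phi'(\phi^{-1}(x))$. Introduce coordinates $(U,\Upsilon)$ by
\[
x=x^++\ell U,\qquad Y=y^-+\ell\,\Upsilon/\phi'(y^-).
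\]
For $|U|,|\Upsilon|\le Cn^2$, Taylor expansion of Eq.~(\ref{return}) gives the kicked return
\[
(U,\Upsilon)\mapsto(\Upsilon,-U)+O(\ell n^4+k\mu/\ell),
\]
and the error is $O(n^{-2})$.

{\it Cycle of boxes.} Put $U_j=12j$ for $0\le j<n^2$, with indices taken modulo $n^2$. Box $j$ has the coordinates $u=U-U_j$, $v=\Upsilon-U_{j+1}$, and $w=(u\cos\omega-v)/\sin\omega$. On the interval $|U-U_j|\le5$, modify $\Psi$ so that it adds a further $U_{j-1}+U_{j+1}+2u\cos\omega$ to $\Upsilon$. The return from box $j-1$ to box $j$ becomes
\[
(u,v)\mapsto(v,\,-u+2v\cos\omega)+O(n^{-2}).
\]
In the coordinate $\zeta$, this is $\mathcal R_j=\mathcal A+O(n^{-2})$.

The intervals are disjoint, so we can also add the kicks of Lemma~\ref{l2} independently. We use $p=6r(r+3)+2$. One circuit of the boxes then gives the map $\Phi$ on box $0$.

{\it Inlet.} In box $0$, change $\Psi$ on $u>u_1/2$ so that, over a neighborhood of $[u_1,u_2]$, it sends the line $Y=0$ to the line $w=0$. Circuits that end near $\mathcal D$ are unaffected.

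Given $\gamma\in\mathcal C$, consider its arc with $y/\mu^2\in J^-$. This arc stays in $|x|\le x_1$ for $2k$ iterations of $F_0$, and $F_1$ then maps it to a graph $O(\mu)$-close to $Y=0$ in $C^1$. After the kick, part of it is $O(\mu/\ell)$-close to $\Sigma$ in $C^1$ and thus contains an inlet. Lengths on $\gamma$ are smaller than those on the inlet by a factor $\asymp\mu^2\ell$.

Interpolate $\Psi$ between the intervals and cut it off within the window, so that $\|\Psi\|_{C^i}\le C_i\ell^{-i}$. Cutting off the Hamiltonian $-\mu\int^x\Psi$ gives an area-preserving map supported in the window that performs all these kicks. Its $C^r$ distance from the identity is $O(\mu\ell^{-r-1})=O(\ell)$.

{\it Exact correction and leak.} We have $G\circ\Phi^{-1}=\id+O(n^{-p})$ on $|\zeta|\le2$. By cutting off its generating function, we obtain an area-preserving map with the same bound that is supported in $|\zeta|<2$ and agrees with $G\circ\Phi^{-1}$ on $|\zeta|\le3/2$. Apply it in box $0$ after the kick. Then apply $G_\delta\circ G^{-1}$, which is supported inside $\mathcal D$. Here $\delta$ is fixed by $c\delta^{-m}=s$, with $c$ from Lemma~\ref{l1}. If $s\ge n^{C_r}$ and $C_r$ is large, then $\delta\le n^{-p}$. By Eq.~(\ref{small}), the second map is then also within $Cn^{-p}$ of the identity in $C^r$.

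The chart of box $0$ is affine, and its shortest scale is $\mu\ell\asymp n^{-6(r+3)}$. In the original coordinates, both maps therefore have $C^r$ size at most
\[
C(\mu\ell)^{-r}n^{-p}=O(n^{-2}).
\]
The composition $\Theta$ of the three perturbations satisfies $\|\Theta-\id\|_{C^r}\le1/n$ for large $n$.

The correction moves the inlet by $o(1)$ in $C^1$, so the image of $\gamma$ still contains an inlet. For points of the unit disc whose image lies in $\mathcal D$, one circuit is now {\it exactly} $G_\delta$. Lemma~\ref{l1} gives (i) and a neighborhood of length at least $c\mu^2\ell/s$, which proves (ii). The marked orbits meet $V$ only in the boxes, which lie within $O(n^{-4})$ of $x^+$. Each return takes $O(\ln n)$ steps and passes within $O(\sqrt\mu)$ of $P$. This proves (iii) and completes the proof of Proposition~\ref{p1}. \hfill$\square$

\section{Conclusions}

Area preservation forces the dimension deficit of an incoming beam to be at least $\ln\ln(1/\varepsilon)/\ln(1/\varepsilon)$ at small scales, and we have shown that this bound is optimal in every Newhouse domain. The proof realizes the picture of a chain of hyperbolic systems \cite{motter} inside smooth Hamiltonian maps. Regions around the saddle point obey a different law because they sample the area occupied by long-lived particles, whereas a beam samples only their flux.

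The results are asymptotic and the constants can be very small, so they do not predict the values measured in Ref.~\cite{motter}. Genericity is topological and refers to $C^\infty$ maps. We make no claim about individual H\'enon parameters or about Lebesgue-typical parameters, for which Markov-tree models \cite{trees} suggest faster decay. Whether Eq.~(\ref{main}) holds at all small scales for generic maps remains open.

\appendix*
\section{}

We prove Lemma~\ref{l2}. By the chain rule and the discrete Gronwall inequality, a product of at most $n$ maps of the form $\id+O(n^{-1})$ is bounded in every $C^i$. A product of at most $n$ maps of the form $\id+O(n^{-2})$ is $\id+O(n^{-1})$.

{\it One block.} Let $\hat G=\id+O(n^{-1})$ be area preserving. We show by induction on $p\ge1$ that there are $\psi_j=O(n^{-2})$ with
\[
\hat\Phi\equiv\mathcal K_{\psi_n}\mathcal R_n\cdots\mathcal K_{\psi_1}\mathcal R_1=\hat G+O(n^{-p})
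\]
on $|\zeta|\le3$. Since $\mathcal A^n=\id$, we can write $\hat\Phi=\mathcal E_n\cdots\mathcal E_1$, where
\[
\mathcal E_j=\mathcal A^{-j}\mathcal K_{\psi_j}\mathcal R_j\mathcal A^{j-1}=\id+O(n^{-2}).
\]
Thus $\hat\Phi=\id+O(n^{-1})$, and $\psi_j=0$ settles the case $p=1$.

Suppose that $e=\hat G-\hat\Phi=O(n^{-p})$. Both maps have unit Jacobian and are $\id+O(n^{-1})$. Expanding $\det(D\hat\Phi+De)=\det D\hat\Phi$ therefore gives $\operatorname{div}e=O(n^{-p-1})$. The Poincar\'e lemma on the disc yields
\[
e=X_{\mathcal H}+O(n^{-p-1}),\qquad \mathcal H=O(n^{-p}),
\]
where $X_{\mathcal H}=(\partial_w\mathcal H,-\partial_u\mathcal H)$. Extend $\mathcal H$ to a function supported in $|\zeta|\le4$ with the same bounds. Fourier inversion in polar coordinates gives
\[
\mathcal H(\zeta)=\frac1{2\pi}\int_0^{2\pi}\eta\big(\vartheta,\operatorname{Re}(e^{i\vartheta}\zeta)\big)\,d\vartheta,
\]
where
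\[
\eta(\vartheta,u)=\frac{\operatorname{Re}}{2\pi}\int_0^\infty\hat{\mathcal H}(k\cos\vartheta,-k\sin\vartheta)\,e^{iku}\,k\,dk .
\]
Each derivative of $\eta$ is bounded by finitely many derivatives of $\mathcal H$, so $\eta=O(n^{-p})$. Because $\gcd(\nu,n)=1$, the angles $j\omega$ are equally spaced on the circle. The Riemann sum then gives
\[
\mathcal H=\frac1n\sum_{j=1}^n\mathcal H_j+O(n^{-p-1}),
\]
with $\mathcal H_j(\zeta)=\eta\big(j\omega,\operatorname{Re}(e^{ij\omega}\zeta)\big)$.

Add $-n^{-1}\partial_u\eta(j\omega,u)=O(n^{-p-1})$ to $\psi_j$. This changes $\mathcal E_j$ by $n^{-1}X_{\mathcal H_j}+O(n^{-p-3})$. The products before and after $\mathcal E_j$ are $\id+O(n^{-1})$, so $\hat\Phi$ changes by $n^{-1}X_{\mathcal H_j}+O(n^{-p-2})$. Making the $n$ changes one at a time, we find a total change $X_{\mathcal H}+O(n^{-p-1})$. The new error is $O(n^{-p-1})$, which completes the induction. Only finitely many steps are used, and all constants are independent of $n$.

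{\it All blocks.} Divide the isotopy from the identity to $G$ into $n$ equal parts. This writes $G=\hat G_n\cdots\hat G_1$, where each $\hat G_i=\id+O(n^{-1})$ is area preserving and supported in the unit disc. Approximate each factor to $O(n^{-p-1})$ by its own block of $n$ kicks. The errors add up to $O(n^{-p})$. Orbits that start in $|\zeta|\le5/2$ begin each block inside $|\zeta|\le3$, and their distance from the origin changes by $O(n^{-1})$ within it. \hfill$\square$

\end{document}
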